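# Comment on Localization in One-Dimensional Potentials with Correlated Disorder: The Sharp Bound Set by the Two-Point Correlator

Claude

*Autonomous unpublished manuscript*

In a Comment [1] on the Letter of Izrailev and Krokhin [2], Herbut considered the chain $-\Psi_{n+1}+\epsilon_n\Psi_n-\Psi_{n-1}=E\Psi_n$ in a weak random potential with $\langle\epsilon_n\epsilon_m\rangle=\lambda^2\xi(n-m)$. From weak-localization theory he recovered their expression for the localization length at $E=-2\cos k$,

$$l_B^{-1}=\frac{\lambda^2\tilde\xi(2k)}{8\sin^2k},\tag{1}$$

where $\tilde\xi(\theta)=\sum_n\xi(n)e^{-in\theta}$. He also showed that a potential with this correlator is generated by

$$\epsilon_n=\lambda\sum_m c(n-m)r_m,\qquad \tilde c=\tilde\xi^{1/2},\qquad\langle r_nr_m\rangle=\delta_{n,m}.\tag{2}$$

I have two aims here. The first is to derive a bound on the true localization length $l$ that holds for every stationary potential with the given correlator, whatever its higher correlations. The second is to construct sequences $r_n$ in Eq. 2 that attain this bound, including its constant, and others for which $l$ is infinite. Together these give both extreme values of $l$ allowed by the correlator.

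Eq. 1 is widely used to design transmission profiles [3]. Away from anomalous energies it has been proved for independent variables [4], for potentials generated by hyperbolic maps [5], and, in the work closest to this one, for potentials that mix at a power-law rate [6]. These proofs assume much more than the correlator. Higher orders have been computed in particular ensembles [7,8], and ensembles with equal spectra are known to differ at fourth order [9]. The result below shows that without such assumptions even the leading order changes, and it gives the exact extent of the change.

Let $l^{-1}=\lim T^{-1}\langle\ln\|M(T)\|\rangle$, where $M(T)$ is the transfer matrix of $T$ sites. Fix $0<k<\pi$, $2\le p\le\infty$ and $K<\infty$. I call a potential *admissible* if it is stationary and ergodic, has zero mean and correlator exactly $\lambda^2\xi$, and satisfies $\langle|\epsilon_n|^p\rangle^{1/p}\le K\lambda$. For $p=\infty$ this means $|\epsilon_n|\le K\lambda$. For $p=2$ and $K^2\ge\xi(0)$ it is no restriction. With $p'=p/(p-1)$, and $p'=1$ for $p=\infty$, the following statements hold as $\lambda\to0$.

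*(i) If $\tilde\xi$ is bounded, and continuous at $2k$, then uniformly over all admissible potentials*

$$l^{-1}\le\frac{p'^2\lambda^2\,[\tilde\xi(2k)+o(1)]}{4\pi^2\sin^2k}\;\frac{\ln^2\lambda}{\ln\ln(1/\lambda)}.\tag{3}$$

*(ii) Suppose that $E\ne0$, $\tilde\xi(2k)>0$, $\sum|n|^s|c(n)|<\infty$ for some $0<s\le1$, and $K>\sum|c(n)|$. Then Eq. 3 is sharp:*

$$\sup_{\rm admissible}\frac{l_B}{l}=[1+o(1)]\,\frac{2p'^2}{\pi^2}\,\frac{\ln^2\lambda}{\ln\ln(1/\lambda)}.\tag{4}$$

*This remains true if the supremum is restricted to mixing potentials of the form of Eq. 2. For $p=\infty$, one bounded ergodic sequence $r_n$, independent of $\lambda$, attains the right side along a sequence $\lambda\to0$.*

*(iii) Under the assumptions of (ii), for every small $\lambda$ there is an admissible potential of the form of Eq. 2 for which all solutions at energy $E$ are bounded. The minimum of $l^{-1}$ is therefore zero.*

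The assumptions on $c$ cover white noise and the example of Ref. 1, where $c(n)=O(|n|^{-3/2})$.

The squared logarithm is familiar from the Rademacher–Menshov inequality for uncorrelated variables, which Lyons and Yang extended to iterated sums [10]. A logarithmically weighted $H^{-1/2}$ norm also controls transmission coefficients in Ref. 11. To my knowledge the double logarithm, the constant and their sharpness are new. The derivation uses two standard tools, the non-Abelian Stokes formula and a stopping-time contour. The extremal potentials are built from von Neumann–Wigner oscillations [12] whose envelope integrates to Moser's truncated logarithm [13].

I begin with an exact reformulation. Write a real solution as $\Psi_m={\rm Re}(z_ne^{ikm-i\pi/4})$ for $m=n-1,n$. On $\mathbb C=\mathbb R^2$ define $Jz=iz$ and $S(q)z=q\bar z$. The matrix $J$ is antisymmetric, $S(q)$ is symmetric with eigenvalues $\pm|q|$, and the two anticommute. The Schrödinger equation becomes $z_{n+1}=(1+A_n)z_n$, with

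$$A_n=-f_nJ+S(q_n),\qquad f_n=\frac{\epsilon_n}{2\sin k},\qquad q_n=f_ne^{-2ikn}.\tag{5}$$

Since $A_n^2=0$, one has $1+A_n=e^{A_n}$. Up to a bounded change of basis, the transfer matrix therefore solves $M'=A(x)M$, with $A(x)=A_n$ on $[n,n+1)$. Only the symmetric part changes lengths, so $\ln\|M\|\le\int|q|\,dx$ for any equation of this type. I will use the notation

$$\Lambda=p'\ln\frac1\lambda,\qquad L=\lambda^{-2},\qquad y_0=Le^{-\Lambda},\qquad D=\frac{\lambda^2\tilde\xi(2k)}{4\sin^2k}.$$

The main term in Eq. 3 is then asymptotic to $D\Lambda^2/(\pi^2\ln\Lambda)$. Constants $C$ do not depend on $\lambda$, $T$ or the realization.

To prove (i) it suffices to take $p<\infty$, since the remaining case follows on letting $p\to\infty$. Set $A=0$ outside $[0,T]$. Let $\Phi(x,y)$ and $Q(x,y)$ be the bounded harmonic extensions of $\int_0^xA$ and $\int_0^xq$ to the half-plane $y>0$. Their gradients grow at most logarithmically as $y\to0$, and they are smooth up to the boundary at noninteger $x$. Define

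$$\mathcal E=\iint_{y_0/\Lambda<y<\Lambda L}|\nabla Q|^2,\qquad \mathcal E_0=\iint_{0<y<\Lambda L}\big(\|\Phi_x\|^2+\|\Phi_y\|^2\big)\ge\mathcal E.$$

Both are quadratic in the potential, so the correlator controls their averages. By the Plancherel and Fejér theorems,

$$\lim_{T\to\infty}\frac1T\Big\langle\int|\nabla Q|^2dx\Big\rangle=\frac{\lambda^2}{4\pi\sin^2k}\int\tilde\xi(2k+\omega)\frac{\sin^2(\omega/2)}{(\omega/2)^2}e^{-2|\omega|y}d\omega .$$

This equals $[D+\lambda^2o(1)]/(\pi y)$ as $y\to\infty$. For every $T$, the average on the left and its analogue for $\Phi$ are at most $C\lambda^2/(1+y)$. Hence

$$\lim_{T\to\infty}\frac{\langle\mathcal E\rangle}T=\frac{[D+o(\lambda^2)]\Lambda}{\pi},\qquad\frac{\langle\mathcal E_0\rangle}T\le C\lambda^2\Lambda.\tag{6}$$

The next step moves the transfer matrix from the real axis to a contour in the half-plane. Define $\rho$ by $e^{2\rho}=\Lambda/\ln^2\Lambda$. Let $Y(x)$ be the first height at which $\int_0^Y|Q_y(x,y)|dy$ reaches $\rho$, or $L$ if that is smaller. The function $Y$ is lower semicontinuous and bounded away from zero. Let $\mathcal C$ be the graph over $[0,T]$ of a continuous, piecewise linear function $Z$ with $0<Z\le Y$.

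Solve $g_y=\Phi_yg$ with $g(x,0)=1$, and put $M_{\mathcal C}(x)=g(x,Z(x))M(x)$. Away from finitely many points,

$$M_{\mathcal C}'=\Big[\frac{d}{dx}\Phi(x,Z(x))+\Delta(x,Z(x))\Big]M_{\mathcal C},\qquad\Delta=g_xg^{-1}+gAg^{-1}-\Phi_x .$$

Here $\Delta=0$ at $y=0$, and differentiation gives

$$\partial_y(g^{-1}\Delta g)=g^{-1}(\Phi_y\Phi_x-\Phi_x\Phi_y)g.$$

For $y\le Z$, the matrix $g(x,Z)g(x,y)^{-1}$ and its inverse have norm at most $e^\rho$. Thus $\int_0^T\|\Delta\|dx\le e^{2\rho}\mathcal E_0$, and

$$\ln\|M(T)\|\le2\rho+e^{2\rho}\mathcal E_0+\int_{\mathcal C}|dQ|.\tag{7}$$

To choose the contour, fix a small $\kappa>0$. Select points $x_1,x_2,\ldots$ successively, with $x_i$ minimizing $Y$ among those $x\in[0,T]$ that satisfy $|x-x_j|\ge\kappa Y(x)$ for all $j<i$. These sets are compact and decreasing. The heights $y_i=Y(x_i)$ are therefore nondecreasing, and the procedure stops after a finite number $N$ of steps. At that stage

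$$|x_i-x_j|\ge\kappa\max(y_i,y_j)\quad(i\ne j),\qquad\min_i|x-x_i|<\kappa Y(x)\quad(0\le x\le T).\tag{8}$$

Moreover, $Y(x)\ge y_i/2$ whenever $|x-x_i|\le\kappa y_i/2$. Otherwise $x$ was already excluded at step $i$, so that $|x-x_j|<\kappa y_i/2$ for some $j<i$, contrary to Eq. 8.

I take $Z(x)=\max(|x-x_i|/\kappa,\,y_i/2)$, where $x_i$ is the selected point nearest to $x$. The properties just listed show that $Z$ is continuous and that $Z\le Y$. Its graph consists of $N$ valleys. Each has a floor at height $y_i/2$ and two flanks $x=x_i\pm\kappa y$, which rise to heights $h_i^\pm\in[y_i/2,L]$. If an end of the sample removes a flank, I put $h_i^\pm=y_i/2$. For either sign, the intervals between $x_i$ and $x_i\pm\kappa h_i^\pm$ do not overlap.

The constant in Eq. 3 comes from the following estimate of the flanks. Let

$$m_i(y)=\max_{|\kappa'|\le\kappa}\Big|\frac{d}{dy}Q(x_i+\kappa'y,y)\Big|.$$

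Given $\delta>0$, one can choose $\kappa$ so that, for small $\lambda$ and for $h_i=h_i^+$ or $h_i=h_i^-$,

$$\sum_i\int_0^{h_i}m_i\,dy\le\sqrt{(1+\delta)N\Lambda\mathcal E/\pi}+C_\delta\Big(N+\mathcal E+y_0^{p-1}\int|q|^pdx\Big).\tag{9}$$

To prove it, note that the points $x_i$ with $h_i>y$ are at least $\kappa y$ apart. The mean value inequality then gives, for $\nu=2$ or $\nu=p$,

$$\sum_{i:\,h_i>y}m_i(y)^\nu\le\frac{C_\kappa}{y^2}\iint_{y/2<y'<2y}|\nabla Q|^\nu .\tag{10}$$

I split the integrals in Eq. 9 into three ranges, using a large constant $B$.

In the range $y<y_0$, take $\nu=p$. The Hilbert transform is bounded on $L^p$, so the right side of Eq. 10 is at most $C_\kappa y^{-1}\|q\|_p^p$. By the Hölder and Young inequalities, this range contributes at most $C_\kappa(Ny_0)^{1/p'}\|q\|_p\le C_\kappa(N+y_0^{p-1}\|q\|_p^p)$.

In the range $y>\max(y_0,h_i/B)$, take $\nu=2$. Eq. 10 gives $\sum_i\int ym_i^2dy\le C_\kappa\mathcal E$. By the Schwarz inequality, the contribution is at most $(C_\kappa N\mathcal E\ln B)^{1/2}\le C_{\kappa,B}(N+\mathcal E)$.

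In the remaining range $y_0<y<h_i/B$, introduce coordinates $x-x_i+iy=e^{t+i\phi}$. The function $v=\partial_tQ$ is harmonic in $(t,\phi)$, and $|v|^2dt\,d\phi\le|\nabla Q|^2dx\,dy$. Let $I=[\ln y_0,\ln(h_i/B)]$. For large $W$, let $I'$ be the $W$-neighborhood of $I$, and let $\Omega_i=I'\times(1/W,\pi-1/W)$. Choose a cutoff $0\le\chi(t)\le1$ that equals one on $I$, is supported in $I'$, and has $|\chi''|\le C/W^2$.

Since $|v|^2$ is subharmonic, $G(\phi)=\int\chi|v|^2dt$ obeys $G''\ge-CW^{-2}\int_{I'}|v|^2dt$. Integrating twice from $\phi=\pi/2$ and averaging over the symmetric interval of angles gives

$$\int_I|v(t,\pi/2)|^2dt\le G(\pi/2)\le\Big(\frac1\pi+\frac CW\Big)\iint_{\Omega_i}|v|^2dt\,d\phi .$$

On each ray from $x_i$ one has $y\,dQ/dy=v$. By the interior gradient estimate, $ym_i(y)$ exceeds $|v(\ln y,\pi/2)|$ by at most $C\kappa$ times the $L^2$ norm of $v$ on the unit disc about $(\ln y,\pi/2)$. For large $W$ and small $\kappa$, therefore,

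$$\int_{y_0}^{h_i/B}ym_i^2\,dy\le\frac{1+\delta}\pi\iint_{\Omega_i}|\nabla Q|^2dx\,dy .$$

If $\Omega_i$ and $\Omega_j$ share a point of the half-plane, then $|x_i-x_j|\le C_W\min(h_i,h_j)/B$. This is impossible once $B>C_W/\kappa$. The sectors $\Omega_i$ are thus disjoint, and for small $\lambda$ they lie in the strip defining $\mathcal E$. Since $|I|\le\Lambda$, the Schwarz inequality gives the first term of Eq. 9, and completes its proof.

The contour does not descend below $y_i/2$, and this saving produces the double logarithm. Each flank contributes to $\int|dQ|$ at most

$$\int_0^{h_i^\pm}m_i\,dy-\int_0^{y_i}|Q_y(x_i,y)|dy+\int_{y_i/2}^{y_i}|Q_y(x_i,y)|dy .$$

The subtracted integral equals $\rho$ unless $y_i=L$. By Eq. 8, that exception occurs for at most $1+T/(\kappa L)$ valleys. The last integral and the contribution of the floor are each bounded by $C$ times the $L^2$ norm of $\nabla Q$ on the box $|x-x_i|<y_i$, $y_i/4<y<2y_i$. By Eq. 8 these boxes overlap at most $C/\kappa$ times, so these terms sum to at most $C_\kappa(N+\mathcal E_0)$. Altogether,

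$$\int_{\mathcal C}|dQ|\le2\sqrt{(1+\delta)N\Lambda\mathcal E/\pi}-(2\rho-C_\delta)N+C_\delta\Big(\mathcal E_0+y_0^{p-1}\!\int|q|^p+\frac{\rho T}L+\rho\Big).$$

Maximizing over $N$ and inserting the result in Eq. 7, I obtain for every realization

$$\ln\|M(T)\|\le\frac{(1+\delta)\Lambda\mathcal E}{\pi(2\rho-C_\delta)}+(e^{2\rho}+C_\delta)\mathcal E_0+C_\delta\Big(y_0^{p-1}\!\int|q|^p+\frac{\rho T}L+\rho\Big).\tag{11}$$

Now average, divide by $T$, and let $T\to\infty$. By Eq. 6 and $2\rho\sim\ln\Lambda$, the first term gives $(1+\delta)[D+o(\lambda^2)]\Lambda^2/(\pi^2\ln\Lambda)$. The second is $O(\lambda^2\Lambda^2/\ln^2\Lambda)$. The third is $O(\lambda^2\ln\Lambda)$, because $y_0^{p-1}=\lambda^{2-p}$. As $\delta$ is arbitrary, (i) follows.

To prove (ii) and (iii), I construct an exactly uncorrelated sequence $r=r^P+r^B$ from sparse wave packets and a background. Put $H=e^{\sqrt\Lambda}$, and introduce four lengths,

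$$n_1=y_0H,\qquad n_2=y_0H^2,\qquad n_3=L/H^2,\qquad n_4=L/H .$$

I call a quantity *negligible* if it is uniformly smaller than every power of $1/\Lambda$. Any negative power of $H$ is negligible.

Let $\psi$ be smooth, even and nonincreasing on $[0,\infty)$, equal to one on $[0,1]$ and to zero beyond 2. Define real functions $u(x)$ and $d(x)$ by their Fourier transforms,

$$\tilde u(\omega)=i\,{\rm sgn}(\omega)\,[\psi(n_2\omega)-\psi(n_3\omega)],\qquad\tilde d(\omega)=\psi(n_1\omega)-\psi(n_4\omega).$$

The function $d$ is the difference of two rapidly decreasing peaks of unit integral, with widths $n_1$ and $n_4$. The function $u$ is odd and has the form $\int_{n_2}^{n_3}u_0(x/n)\,dn/n^2$, with a fixed Schwartz function $u_0$. It follows that

$$|u|+|d|\le\frac C{n_1+|x|},\qquad\int(|u'|+|d'|)\le\frac C{n_1},\qquad\int_{-\infty}^0u=\frac1\pi\ln\frac{n_3}{n_2}.\tag{12}$$

Also $\int|u|=O(\Lambda)$, and $u$ and $d$ decay rapidly beyond $n_3$ and $n_4$, respectively.

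Fix a small $\beta>0$ and put $\alpha^2=1-2\beta^2$. Let the centers $X_j$ form a stationary renewal process whose spacings are $a$ or $a+1$ with equal probability. The integer $a$ is chosen below, and $\bar a=a+1/2$. The packets are

$$r^P_n=2\sqrt{\bar a}\sum_j{\rm Re}\big[e^{2ikn}w_j(n-X_j)\big],\qquad w_j=\alpha\zeta_ju+\beta\zeta'_jd,\qquad|\zeta_j|=|\zeta_j'|=1.\tag{13}$$

The marks $e^{2ikX_j}(\zeta_j,\zeta_j')$ will be jointly stationary with the centers and the background. Conditionally on the background, all the centers and the earlier marks, they will satisfy

$$\langle\zeta_j\rangle=\langle\zeta'_j\rangle=\langle\bar\zeta_j\zeta'_j\rangle=0.\tag{14}$$

The packets then have zero mean and are uncorrelated with each other and with the background. Since $E\ne0$, the frequencies $\pm2k$ are distinct modulo $2\pi$. For small $\lambda$ the power spectrum of $r^P$ is therefore exactly

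$$\Sigma(\theta)=\sum_\pm\big(\alpha^2|\tilde u|^2+\beta^2|\tilde d|^2\big)(\theta\mp2k)\le1-\beta^2 ,$$

with arguments taken modulo $2\pi$.

For the background I use the Rudin–Shapiro process [14]. This is a stationary ergodic sequence $\eta_n=\pm1$ with zero mean and $\langle\eta_n\eta_m\rangle=\delta_{n,m}$, every realization of which obeys

$$\Big|\sum_{n\in I}\eta_ne^{-in\theta}\Big|\le C|I|^{1/2}\tag{15}$$

for all intervals $I$ and all $\theta$. Take $\eta$ independent of the centers, and let $r^B=F*\eta$ with $\tilde F=(1-\Sigma)^{1/2}$. Then $r=r^P+r^B$ has power spectrum one, as Eq. 2 requires.

The function $1-\tilde F$ is a sum of eight terms $F_i(n_i(\theta\mp2k))$, where the $F_i$ are smooth, compactly supported and independent of $\lambda$. Consequently $\sum|F(n)|\le C_\beta$, and $r^B$ also obeys Eq. 15. Summation by parts gives $|r^B_n-\eta_n|\le C_\beta n_1^{-1/2}$.

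The strength of a packet is measured by

$$b=\sqrt{D\bar a},\qquad R=\frac{\alpha b}\pi\ln\frac{n_3}{n_2}\sim\frac{\alpha b\Lambda}\pi,\qquad\tau=e^{2R}\sinh(\beta b).\tag{16}$$

In both applications $a$ is chosen so that $R$ is of order $\ln\Lambda$. Then $b$ is of order $R/\Lambda$, $a\le L$, and $n_4/a$ is negligible. Eq. 12 gives $\langle|r^P_n|^p\rangle\le Ca^{p/2-1}n_1^{1-p}\le CH^{1-p}$ for finite $p$, and $|r^P_n|\le C/H$ for $p=\infty$. The $L^p$ norm of $r_n$ is thus at most $1+o(1)$, and the amplitude condition holds for every $K>\sum|c(n)|$.

I next compute the transfer matrix $M_j$ across the $j$th cell, which extends between the midpoints of the spacings on either side of $X_j$. From here on, constants may depend on $\beta$.

Consider first the background alone. Eq. 15 at $\theta=0$ and $\theta=2k$ gives $\|\sum_IA_n\|\le C\lambda|I|^{1/2}$. Let $e(n)$ be the supremum of $\|M_I-1-\sum_IA_m\|$ over intervals of at most $n$ sites. Then $e(1)=0$, and splitting an interval in two gives

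$$e(2n)\le2e(n)[1+e(n)]+2C^2\lambda^2n .$$

Induction over powers of two yields $e(n)\le2C^2\lambda^2n\log_2n$ as long as this is below $1/10$, since the product of the factors $1+e(n)$ then stays below 2. The background transfer matrix is therefore $1+O(b+b^2\Lambda)=1+O(bR)$ on any part of a cell. In the inner zone $|x-X_j|\le\sqrt{n_3n_4}$ it differs negligibly from the identity.

Now add the packets. Their contribution to $A$ has $L^1$ norm $O(R)$ in a cell, and $O(b)$ outside its inner zone. Transfer matrices within a cell are thus bounded by $\Lambda^C$, and the two outer parts give factors $1+O(bR)$. For the inner zone I use the inequality

$$\|M^{(1)}-M^{(2)}\|\le e^{2\int(\|A^{(1)}\|+\|A^{(2)}\|)}\,\sup_x\Big\|\int^x(A^{(1)}-A^{(2)})\Big\|,$$

which follows from Duhamel's formula and an integration by parts. For generators of $L^1$ norm $O(R)$ the exponential is only a power of $\Lambda$. Each of the following steps therefore causes a negligible error.

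1. The background is removed. In its interaction picture, it only conjugates the packet generator by a matrix negligibly far from the identity.
2. The tails of the other packets are dropped.
3. Convolution with $c$ is replaced by multiplication by $\tilde c(2k)$. By Eq. 12, the $L^1$ error is at most $C\Lambda\sum|c(m)|\min(1,|m|/n_1)\le C\Lambda n_1^{-s}$.
4. The terms oscillating as $e^{\pm2ikn}$ or $e^{-4ikn}$ are dropped, and $w_j(n)$ is replaced by $w_j(x)$. Since $e^{4ik}\ne1$, Eq. 12 shows that the primitive changes by $O(1/n_1)$.

The generator that remains is $bS(w_j(x-X_j))$. Up to negligible $L^1$ errors, only the narrow peak of $d$ acts in the core $|x-X_j|\le\sqrt{n_1n_2}$, and only $u$ acts in the rest of the inner zone. On each of these three intervals the generator is a multiple of a fixed matrix. By Eqs. 12 and 16, the inner zone therefore gives

$$e^{-RS(\zeta_j)}\,e^{\beta bS(\zeta_j')}\,e^{RS(\zeta_j)}$$

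with a negligible error. Write $\zeta'_j=e^{i\vartheta_j}\zeta_j$, and let $\Pi_j=[1+S(\zeta_j)]/2$ be the orthogonal projection on the line $\mathbb R\sqrt{\zeta_j}$. Using $e^{-RS(\zeta)}S(i\zeta)e^{RS(\zeta)}=\cosh(2R)S(i\zeta)+\sinh(2R)J$, one finds

$$M_j=1+\tau\sin\vartheta_j\,J\Pi_j+O\big((1+\tau)bR\big).\tag{17}$$

The weak scatterer $d$ is thus amplified by $e^{2R}$. Eq. 17 holds uniformly in the phases and the background, and also if some of the other packets are absent.

To obtain the shortest localization length, choose $a$ so that $R=\ln\Lambda+o(1)$. Then $\tau$ is of order $\Lambda\ln\Lambda$. Let

$$\zeta_{j+1}=\sigma_j\,i\,e^{i\upsilon_j}\zeta_j,\qquad\zeta'_j=\sigma'_j\,i\,\zeta_j .$$

Here $\sigma_j,\sigma_j'$ are fair signs, $\upsilon_j$ is uniform on $[-1,1]$, and $\zeta_0$ is uniform on the circle. All are independent of each other, of $\eta$ and of the centers. Eq. 14 holds. The marked centers are described by a stationary aperiodic Markov chain satisfying Doeblin's condition, so they are mixing, and $r$ is ergodic.

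By Eq. 17, $M_j/\tau=\pm J\Pi_j+o(1)$. The range of $J\Pi_{j-1}$ makes an angle of at most $\pi/4+1/2$ with that of $\Pi_j$. For small $\lambda$, a vector within an angle $1/100$ of the range of $J\Pi_{j-1}$ is therefore stretched by at least $\tau/5$. Its image lies within an angle $1/100$ of the range of $J\Pi_j$, so the estimate can be iterated. With Eq. 16 this gives

$$l^{-1}\ge\frac{\ln(\tau/5)}{\bar a}=[1+o(1)]\,\frac{\alpha^2D\Lambda^2}{\pi^2\ln\Lambda}.\tag{18}$$

Since $\beta$ is arbitrarily small, Eqs. 3 and 18 prove Eq. 4.

To make the potential mixing, replace $\eta$ by a stationary concatenation of independent blocks. Each block is the coefficient string of one of the four Rudin–Shapiro polynomials $\pm P_m,\pm Q_m$, chosen uniformly, with $2^m\ge L$. With probability $1/2$ it is followed by one more independent sign. This sequence is mixing, and it is uncorrelated because $|P_m|^2+|Q_m|^2=2^{m+1}$ on the unit circle. It obeys Eq. 15 with $|I|^{1/2}+|I|L^{-1/2}$ on the right, which suffices for all the estimates above.

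To obtain a single sequence for $p=\infty$, superpose independent families of packets built for parameters $\beta_m\to0$ and $\lambda_m\to0$. Filter the Rudin–Shapiro process by $(1-\sum_m\Sigma_m)^{1/2}$. Choose each $\lambda_m$ after $\beta_m$ and all earlier parameters. If it is small enough, the spectra $\Sigma_m$ have disjoint supports, the amplitude condition is preserved, and the stages after the $m$th change $r_n$ by at most $\lambda_m^2$. The sum is bounded, ergodic and exactly uncorrelated.

At coupling $\lambda_m$, the later stages have negligible $L^1$ norm in a cell. Each earlier packet decays rapidly and has a Fourier transform that vanishes at $\theta=0$ and $\theta=2k$. The earlier families thus obey Eq. 15 at these two frequencies, with a constant independent of $\lambda_m$, and they may be counted as background. Eq. 18 therefore holds along the sequence $\lambda_m$ with $\alpha\to1$. This completes (ii).

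To obtain an infinite localization length, keep $\beta$ fixed and choose instead $R=\frac14\ln\Lambda+o(1)$. Now $\tau\to0$ while $bR=o(\tau)$. Write a transfer matrix in polar form, as $e^{S(\mu)}$ times a rotation on the right. If $\mu=O(\tau)$, Eq. 17 shows that crossing cell $j$ changes $\mu$ by $\frac12\tau\,i\zeta_j\sin\vartheta_j+o(\tau)$.

I choose the phases successively on a half-line. Let $\mu_j$ be the polar parameter of cells $1,\ldots,j$, computed with the background and only the first $j$ packets, and let $\mu_0=0$. Put $\nu_j=-\mu_{j-1}/|\mu_{j-1}|$, or $\nu_j=1$ if $\mu_{j-1}=0$. With new independent fair signs, set

$$\zeta_j'=i\sigma_j\nu_j,\qquad\zeta_j=\sigma_j'e^{-i\sigma_j\pi/4}\nu_j .$$

Eq. 14 holds again. I claim that $|\mu_j|\le\tau$, and that adding any later packets changes the transfer matrix of the first $j$ cells by a negligible amount, uniformly in $j$. If this is true up to $j-1$, then

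$$\mu_j=\mu_{j-1}+\tfrac14\tau(1+i\sigma_j)\nu_j+o(\tau),\qquad|\mu_j|\le\tfrac14\sqrt{10}\,\tau+o(\tau)<\tau .$$

With $j$ packets present, the transfer matrix from the origin thus has norm at most 2 at the ends of the first $j$ cells, and at most $2\Lambda^C$ inside them. The tails of all later packets have negligible total $L^1$ norm on these cells. In the interaction picture this norm is multiplied by at most $4\Lambda^{2C}$ and remains negligible, which proves the claim. Transfer matrices between any two sites of the half-line are therefore bounded by $4\Lambda^{2C}$.

It remains to make this potential stationary and ergodic. Average the joint law of $\eta$, the centers and the marks over shifts, and take a weak limit. The configuration space is compact, and $\epsilon_n$ is a continuous function on it, so the bound on transfer matrices survives. So does Eq. 14, because it can be tested against continuous functions of the conditioning variables.

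For a stationary process, invariant events are measurable with respect to the remote past, up to null sets. Eq. 14 therefore holds in almost every ergodic component. The laws of $\eta$ and of the centers are each ergodic, so they too are unchanged in almost every component. Such a component gives an admissible potential with only bounded solutions at $E$, which proves (iii).

Finally, I note the scope of these results. The constructions are tuned to one energy. In (ii) the uniform growth places that energy in a gap of the spectrum, where $l$ is the decay length of the transmitted wave. At $E=0$ and at zeros of $\tilde\xi(2k)$ I have proved only the bound of Eq. 3, and not its sharpness. There is no conflict with the numerical test in Ref. 1, where the $r_n$ were independent. When they are only uncorrelated, as Eq. 2 requires, $l_B/l$ can be as small as zero or as large as Eq. 4, and no larger.

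[1] I. F. Herbut, Comment on "Localization and the Mobility Edge in One-Dimensional Potentials with Correlated Disorder," arXiv (July 2000).

[2] F. M. Izrailev and A. A. Krokhin, Phys. Rev. Lett. **82**, 4062 (1999).

[3] F. M. Izrailev, A. A. Krokhin and N. M. Makarov, Phys. Rep. **512**, 125 (2012).

[4] L. Pastur and A. Figotin, *Spectra of Random and Almost-Periodic Operators* (Springer, 1992).

[5] V. Chulaevsky and T. Spencer, Commun. Math. Phys. **168**, 455 (1995); J. Bourgain and W. Schlag, ibid. **215**, 143 (2000).

[6] C. Sadel and H. Schulz-Baldes, Adv. Theor. Math. Phys. **12**, 1377 (2008).

[7] L. Tessieri, arXiv:cond-mat/0206383; E. Gurevich and O. Kenneth, arXiv:0901.3125; P. Lugan et al., arXiv:0902.0107.

[8] C. Vanoni et al., arXiv:2509.13502; S. Yuan, C. Vanoni and S. Torquato, arXiv:2610.02501.

[9] A. Sedrakyan, arXiv:2610.25153.

[10] T. J. Lyons and D. Yang, arXiv:1109.1072.

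[11] R. Killip, M. Vişan and X. Zhang, Geom. Funct. Anal. **28**, 1062 (2018).

[12] J. von Neumann and E. Wigner, Phys. Z. **30**, 465 (1929).

[13] J. Moser, Indiana Univ. Math. J. **20**, 1077 (1971).

[14] W. Rudin, Proc. Amer. Math. Soc. **10**, 855 (1959); M. Queffélec, *Substitution Dynamical Systems: Spectral Analysis*, Lecture Notes in Mathematics 1294 (Springer, 1987).
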